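\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gaussian}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\multnormtv}{\textsc{MultGaussianTV}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Approximating the Total Variation Distance between Gaussians\\ by a Riemann Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhattacharyya, Feng and Srivastava proved that the total variation distance $D$
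between two $n$-dimensional Gaussians can be approximated to relative error
$\epsilon$ in $\mathrm{poly}(n,\frac1\epsilon,\log\frac1D)$ operations. Their
proof discretizes the Gaussians and then calls an algorithm for discrete product
distributions. We give a short, self-contained proof that needs neither step. A
known identity expresses $D$ as the average of a function of one real variable,
and for Gaussians this function has a closed form. We observe that its Lipschitz
constant is at most $D$ itself, so a Riemann sum has small \emph{relative}
error. The resulting algorithm is deterministic and uses
$O(n^3+\frac n\epsilon\log^2\frac{2}{\epsilon D}+\frac1\epsilon\log^3\frac{2}{\epsilon D})$
operations and two diagonalizations, which improves on both their deterministic
and their randomized bound.
\end{abstract}

\section{Introduction}

The \emph{total variation (TV) distance} $\dtv(P,Q)$ measures how well one
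sample can tell a distribution $P$ from a distribution $Q$. Computing it is not
easy in high dimension, even when $P$ and $Q$ have short descriptions. Exact
computation is \#P-hard already for products of Bernoulli distributions
\citep{BGMMPV23}, and an estimate with additive error says little when the
distance is exponentially small. The natural goal is therefore a small
\emph{relative} error. For products of distributions on a finite set, this was
achieved by \citet{FGJW23} with randomness and by \citet{FLL24} without it.

\citet{BFS25} achieved it for multivariate Gaussians. They first change
coordinates so that both Gaussians are products. In each coordinate they sort
the likelihood ratio into finitely many buckets, at a scale set by a lower bound
of \citet{DMR23}, and estimate the masses of the buckets with the error
function. They develop a notion of \emph{extension distance} to control how the
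errors of the coordinates combine. Finally, they run one of the two discrete
algorithms above.

\subsection{Our Contribution}

We prove their theorem, with a better running time, retaining only the change of
coordinates from this outline.

\paragraph{A General Quadrature Rule}
For any two densities $p,q$ at TV distance $D$, put $\ell=\frac12\ln(p/q)$ and
$g(t)=1-\int\sqrt{pq}\,\cos(t\ell)$. Then
\[
  D=\frac2\pi\int_0^\infty\frac{g(t)}{1+t^2}\,dt
  \qquad\text{and}\qquad |g'(t)|\le D .
\]
Each of these facts has a two-line proof. The second says that the error of a
Riemann sum for the integral is proportional to the quantity being estimated. On
a geometric grid, $O(\frac1\epsilon\log^2\frac2{\epsilon D})$ values of $g$
suffice, whatever the dimension (Section~\ref{sec:hellinger}).

\paragraph{TV Distance between Gaussians}
For Gaussians, $g$ is found by completing a square (Section~\ref{sec:gauss}).
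This solves the following problem.

\begin{problem}[\multnormtv]
\textbf{INPUT}: Vectors $\vct\mu_1,\vct\mu_2\in\R^n$, positive semi-definite
matrices $\Sigma_1,\Sigma_2\in\R^{n\times n}$, and a rational
$\epsilon\in(0,1)$. \textbf{OUTPUT}: A number $z$ with $|z-D|\le\epsilon D$,
where $D=\dtv(\gaussian(\vct\mu_1,\Sigma_1),\gaussian(\vct\mu_2,\Sigma_2))$.
\end{problem}

Comparing the parameters decides whether $D=0$, so we assume $D>0$ throughout.

\paragraph{Computational model}
We use the real-RAM model of \citet{BFS25}. Comparisons, the four field
operations, logarithms and square roots of real numbers have unit cost, and
orthogonal diagonalizations of symmetric matrices are counted separately.
Exponentials, trigonometric functions and the constant $\pi$ are not supplied.
Logarithmic factors inside $O(\cdot)$ are taken to be at least $1$.

\begin{theorem}\label{thm:main}
\multnormtv{} can be solved deterministically with
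\[
  O\left(n^3+\frac n\epsilon\log^2\frac2{\epsilon D}
       +\frac1\epsilon\log^3\frac2{\epsilon D}\right)
\]
arithmetic operations and two diagonalizations of symmetric matrices of size at
most $n\times n$.
\end{theorem}

With the same two diagonalizations, the deterministic bound of \citet{BFS25} is
\[
  O\left(\frac{n^3}{\epsilon^2}\log^2\frac n{\epsilon D}
  \left(\log\frac n\epsilon+\log\log\frac3D\right)
  +\frac{n^2}\epsilon\log^3\frac n{\epsilon D}\right),
\]
and their randomized bound, for failure probability $\delta$, is
$O(\frac{n^3}{\epsilon^3}\log\frac n{\epsilon D}\log\frac1\delta
+\frac{n^2}\epsilon\log^3\frac n{\epsilon D})$. In both, the first term
dominates our $n^3$ and the second dominates our other two terms. Thus
Theorem~\ref{thm:main} implies both of their main theorems.

\paragraph{The bit complexity model}
\citet{BFS25} also handle rational inputs in the bit model, by a perturbation
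analysis of approximate diagonalization. Since $g$ can be written in terms of
determinants, we can dispense with diagonalization there, and we obtain a
deterministic polynomial-time algorithm (Appendix~\ref{app:bits}).

\subsection{Discussion and Related Work}

The integral formula for $D$ is not new. It is the spectral representation of
the kernel $\min\{x,y\}$ used in machine learning \citep{HB05,VZ12}, where it is
discretized or sampled to obtain embeddings with additive error
\citep{VZ12,SOPS16}. Fourier inversion of a log-likelihood ratio is older still.
\citet{FK69} used it to compute the Bayes error between two Gaussians, and it is
also a tool in privacy accounting \citep{ZDW22}. The bound $|g'|\le D$ is an
integrated form of the classical inequality between the geometric and
logarithmic means, and the substitution $t=\sinh u$ that produces our grid is
routine in numerical integration. Our contribution is to notice that these facts
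together give a relative error guarantee. We have not seen this in earlier work.

The closest relative error algorithm we know is that of \citet{LY26} for spin
systems. It also evaluates characteristic functions of the log-likelihood ratio.
It relies on Jackson approximation for a bounded statistic, and on a
model-specific lower bound that turns additive error into relative error.
\citet{ABG26} give a short linear-time algorithm for discrete products. It is
randomized, and using it as the subroutine in \citet{BFS25} would leave their
discretization in place. See \citet{Fu26} and \citet{BCFM26} for other recent
algorithms on finite spaces.

Formulas that determine the distance up to a constant factor are known for
Gaussians \citep{DMR23,AAL23} and for products \citep{Smi26,AKVZ26}. Smirnov's
formula is, like ours, a one-dimensional integral involving a product over the
coordinates. Our proof uses none of these algorithms or estimates.

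\section{Preliminaries}

\paragraph{Total Variation Distance}
Let $P,Q$ have densities $p,q$ with respect to a common $\sigma$-finite measure,
which we omit from the notation. Their TV distance is
\[
  D=\sup_A|P(A)-Q(A)|=\frac12\int|p-q|=1-\int\min\{p,q\}.
\]
On $\R^n$ it is unchanged if the same invertible affine map is applied to both
distributions. The affinity $B=\int\sqrt{pq}\le1$ satisfies Le Cam's
inequalities
\begin{equation}\label{eq:lecam}
  1-B\le D\le\sqrt{1-B^2}.
\end{equation}
The first holds because $\min\{p,q\}\le\sqrt{pq}$. The second is Cauchy--Schwarz
applied to $|p-q|=|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)$.

\paragraph{Cauchy and Gaussian Distributions}
We use two textbook integrals:
\begin{align}
  \frac2\pi\int_0^\infty\frac{\cos(tx)}{1+t^2}\,dt&=e^{-|x|}
  &&(x\in\R),\label{eq:cauchy}\\
  \frac1{\sqrt{2\pi}}\int_{\R}e^{-ax^2/2+bx}\,dx&=\frac{e^{b^2/(2a)}}{\sqrt a}
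  &&(a,b\in\mathbb C,\ \re a>0).\label{eq:gauss}
\end{align}
Square roots are principal. For $\re a>0$ we have
$\sqrt a=(a+|a|)/\sqrt{2(|a|+\re a)}$, so such a root costs $O(1)$ real
operations.

\paragraph{The Exponential Function}
Our model lacks an exponential, so we compute it in the usual way, by repeated
squaring.

\begin{proposition}\label{prop:exp}
Given $w\in\mathbb C$ with $\re w\le0$ and $\xi\in(0,1)$, one can compute $e^w$
to additive error $\xi$ in $O(\log(2+|w|/\xi))$ operations.
\end{proposition}

\begin{proof}
Let $K\ge1$ be the least power of two with $K\ge|w|^2/\xi$, put $y=w/K$, and
compute $(1-y)^{-K}$ by $\log_2K$ squarings. Both $e^y$ and $(1-y)^{-1}$ lie in
the closed unit disc, so
\[
  |e^w-(1-y)^{-K}|\le K\,|e^y-(1-y)^{-1}|\le K\,|(1-y)e^y-1|
  =K\left|y^2\int_0^1\tau e^{\tau y}\,d\tau\right|\le\frac{|w|^2}K\le\xi.\qedhere
\]
\end{proof}

\section{The Hellinger Transform}\label{sec:hellinger}

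In this section $P$ and $Q$ are arbitrary distributions, with $p,q,D,B$ as
above.

\begin{definition}[\textbf{Hellinger transform}]
Let $\ell=\frac12\ln(p/q)$ where $pq>0$, and $\ell=0$ elsewhere. For $t\in\R$,
define
\[
  H(t)=\int\sqrt{pq}\;e^{\ii t\ell}\qquad\text{and}\qquad g(t)=1-\re H(t).
\]
Equivalently, $H(t)=\int_{pq>0}p^sq^{1-s}$ with $s=(1+\ii t)/2$.
\end{definition}

Since $|H(t)|\le H(0)=B\le1$, we have $0\le g\le2$. By Fubini's theorem, the
transform of a pair of product distributions is the product of the transforms of
the coordinates.

\begin{lemma}\label{lem:key}
We have $\displaystyle D=\frac2\pi\int_0^\infty\frac{g(t)}{1+t^2}\,dt$. Moreover,
$g$ is differentiable and $|g'|\le D$.
\end{lemma}

\begin{proof}
Since $\min\{p,q\}=\sqrt{pq}\,e^{-|\ell|}$, \eqref{eq:cauchy} and Fubini's
theorem give $1-D=\frac2\pi\int_0^\infty\frac{\re H(t)}{1+t^2}\,dt$. Subtracting
this from \eqref{eq:cauchy} at $x=0$ proves the identity. Next,
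\[
  \sqrt{pq}\,|\ell|\le\sqrt{pq}\,|\sinh\ell|\le\tfrac12|p-q|.
\]
So we may differentiate under the integral sign, and
$|g'(t)|=\left|\int\sqrt{pq}\,\ell\sin(t\ell)\right|\le D$.
\end{proof}

Algorithm~\ref{alg} is the left Riemann sum for this integral in the variable
$u$ given by $t=\sinh u$. It needs a lower bound $\Delta$ on $D$. A crude one is
enough, because the cost depends only on $\log(1/\Delta)$.

\begin{algorithm}[ht]
\caption{TV distance from the Hellinger transform}\label{alg}
\KwIn{$\epsilon\in(0,1)$, a number $0<\Delta\le D$, and a procedure that
approximates $H$.}
\KwOut{A number $z$ with $|z-D|\le\epsilon D$.}
Set $\xi\gets\epsilon\Delta/16$, \ $U\gets\lceil\log_2(1/\xi)\rceil$, \
$r\gets1+\epsilon/(6U)$, \ $S\gets0$\;
\For{$k=0,1,2,\dots$ as long as $r^k<1/\xi$}{
  Compute $h_k$ with $\left|h_k-H\big((r^k-r^{-k})/2\big)\right|\le\xi$\;
  Set $S\gets S+2(1-\re h_k)/(r^k+r^{-k})$\;
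}
\Return{$z=cS$, where $c$ approximates $\frac2\pi\ln r$ to relative error
$\epsilon/3$}\;
\end{algorithm}

\begin{theorem}\label{thm:quad}
Algorithm~\ref{alg} is correct. It evaluates $H$ to additive error
$\xi=\epsilon\Delta/16$ at $O(\frac1\epsilon\log^2\frac1\xi)$ points of
$[0,1/\xi]$, and performs $O(\frac1\epsilon\log^2\frac1\xi)$ other operations.
\end{theorem}

\begin{proof}
Let $F(u)=g(\sinh u)/\cosh u$ for $u\ge0$. By Lemma~\ref{lem:key},
$\int_0^\infty F=\frac\pi2D$. By \eqref{eq:lecam} we have $g(0)\le D$, so
$g(t)\le D(1+t)$ for $t\ge0$, and hence $0\le F\le2D$. Therefore
\[
  |F'(u)|=|g'(\sinh u)-F(u)\tanh u|\le3D.
\]
Let $\eta=\ln r$ and let $N$ be the number of iterations. Then $U\ge5$,
$\frac{\epsilon}{12U}\le\eta\le\frac{\epsilon}{6U}$, and
\[
  \ln(1/\xi)\le N\eta\le\ln(1/\xi)+\eta\le U.
\]
The $k$th term of $S$ is within $\xi/\cosh(k\eta)$ of $F(k\eta)$. So $\eta S$
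differs from $\int_0^\infty F$ by three errors.
\begin{itemize}
\item Since $F(u)\le4e^{-u}$, cutting off the integral at $N\eta$ costs at most
  $4\xi$.
\item Replacing $\int_0^{N\eta}F$ by $\eta\sum_{k<N}F(k\eta)$ costs at most
  $\frac32DN\eta^2\le\frac32DU\eta\le\epsilon D/4$.
\item The inexact values of $H$ cost at most
  $\xi\eta\sum_{k\ge0}1/\cosh(k\eta)\le\xi(\eta+\pi/2)\le2\xi$.
\end{itemize}
These add up to at most $\frac58\epsilon D$, so
$|\frac2\pi\eta S-D|\le\epsilon D/2$. Allowing for the error in $c$ gives
$|z-D|\le(\frac\epsilon2+\frac\epsilon3+\frac{\epsilon^2}6)D\le\epsilon D$.

There are $N\le U/\eta\le12U^2/\epsilon$ iterations, each taking $O(1)$
operations apart from evaluating $H$. We find $U$ by repeated doubling, and $c$
from $O(1/\epsilon)$ terms of $\frac\pi4=1-\frac13+\frac15-\cdots$.
\end{proof}

\section{TV-Distance between Gaussians}\label{sec:gauss}

\paragraph{Reduction to Product Distributions}
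Like \citet{BFS25}, we start with the standard simultaneous diagonalization.

\begin{lemma}\label{lem:product}
With two diagonalizations and $O(n^3)$ operations, one can either conclude that
$D=1$, or find $d\le n$, reals $m_j$ and $\lambda_j>0$ such that $D=\dtv(P,Q)$
for $P=\prod_{j=1}^d\gaussian(m_j,\lambda_j)$ and $Q=\gaussian(\vct0,I_d)$.
\end{lemma}

\begin{proof}
Diagonalize $\Sigma_2$ and rescale to get an invertible $A$ with
$A\Sigma_2A^T=\mathrm{diag}(I_d,0)$. Apply $\vct x\mapsto A(\vct x-\vct\mu_2)$
to both Gaussians. The last $n-d$ coordinates of the second now vanish. If one
of them has nonzero mean or variance under the first, it is almost surely
nonzero there, and $D=1$. Otherwise, discard these coordinates. Now diagonalize
the covariance of the first Gaussian by an orthogonal map, which preserves
$\gaussian(\vct0,I_d)$. If an eigenvalue is zero, the first Gaussian is
concentrated on a hyperplane, and $D=1$. Otherwise the pair has the stated form.
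\end{proof}

\paragraph{The Transform of Product Gaussian Distributions}
Fix $P$ and $Q$ as in Lemma~\ref{lem:product}.

\begin{lemma}\label{lem:closed}
Let $v_j=\frac{1+\lambda_j}2+\ii t\,\frac{1-\lambda_j}2$. Then
$H(t)=C(t)e^{w(t)}$, where
\[
  C(t)=\prod_{j=1}^d\frac{\lambda_j^{1/4}}{\sqrt{v_j}},\qquad
  w(t)=-\sum_{j=1}^d\left(\frac{\ii t\ln\lambda_j}4
  +\frac{(1+t^2)m_j^2}{8v_j}\right).
\]
In particular, $B=H(0)=e^{-\beta}$, where
\[
  \beta=\sum_{j=1}^d\left(\frac12\ln\frac{1+\lambda_j}{2\sqrt{\lambda_j}}
  +\frac{m_j^2}{4(1+\lambda_j)}\right).
\]
Further, $|C(t)|\le1$, $\re w(t)\le0$, and $|w(t)|\le(1+t^2)(\beta+n)$.
\end{lemma}

\begin{proof}
It suffices to check the formula in one coordinate, so we drop the index $j$.
With $s=(1+\ii t)/2$ we have $v=s+(1-s)\lambda$. Applying \eqref{eq:gauss} with
$a=v/\lambda$ and $b=sm/\lambda$ gives
\[
  \int p^sq^{1-s}
  =\frac{\lambda^{-s/2}}{\sqrt{2\pi}}\int_{\R}
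   \exp\left(-\frac{s(x-m)^2}{2\lambda}-\frac{(1-s)x^2}2\right)dx
  =\frac{\lambda^{(1-s)/2}}{\sqrt v}\exp\left(-\frac{s(1-s)m^2}{2v}\right).
\]
This is the stated formula, as $s(1-s)=(1+t^2)/4$. The three bounds follow term
by term from $|v|\ge\re v=\frac{1+\lambda}2\ge\sqrt\lambda$ and
$\frac14|\ln\lambda|\le\frac12\ln\frac{1+\lambda}{\sqrt\lambda}
\le\frac12\ln\frac{1+\lambda}{2\sqrt\lambda}+1$.
\end{proof}

\paragraph{The Final Algorithm}
It remains to choose $\Delta$ and count operations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:product}, and output $1$ if it finds that $D=1$. Otherwise
compute $\beta$ and put $\Delta=\beta/(1+\beta)$. By \eqref{eq:lecam},
\begin{equation}\label{eq:delta}
  \Delta\le1-e^{-\beta}\le D
  \qquad\text{and}\qquad
  D^2\le1-e^{-2\beta}\le\min\{1,2\beta\}\le3\Delta.
\end{equation}
If $\beta\ge1/\epsilon$, then $D\ge1/(1+\epsilon)$ and we may again output $1$.
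Otherwise, run Algorithm~\ref{alg}.

Write $L=\log\frac2{\epsilon D}$. By \eqref{eq:delta}, $\log(1/\xi)=O(L)$. For
each requested $t\in[0,1/\xi]$, we compute $C(t)$ and $w(t)$ exactly in $O(n)$
operations. Since $|w(t)|\le(1+\xi^{-2})(1/\epsilon+n)$,
Proposition~\ref{prop:exp} gives $e^{w(t)}$, and hence $H(t)$, to additive error
$\xi$ in $O(L+\log n)$ further operations. By Theorem~\ref{thm:quad}, the output
is correct and the total cost is $O(n^3+\frac1\epsilon L^2(n+L))$.
\end{proof}

\section{Conclusion}

Approximating the TV distance to relative error reduces to approximating a few
values of the Hellinger transform to additive error. Gaussians enter the
argument only through a formula for that transform, so the reduction is
available for any family whose transform can be computed. We used just one
derivative of $g$. It would be interesting to know whether an equally short
argument, using the smoothness of $g$ in the Gaussian case, gives a running time
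polynomial in $\log(1/\epsilon)$.

\appendix

\paragraph{Structure of the Appendix}
The proof of Theorem~\ref{thm:main} is complete as given above. The appendices
contain two further uses of Theorem~\ref{thm:quad}: the bit model
(Appendix~\ref{app:bits}) and discrete products (Appendix~\ref{app:discrete}).

\section{Algorithm in the Bit Complexity Model}\label{app:bits}

We use two standard facts. Ranks, determinants and inverses of matrices over
$\mathbb Q(\ii)$ can be computed exactly in polynomial time by Gaussian
elimination, whose intermediate entries are ratios of minors (see
\citealp[Section 1.4]{GLS93}). The principal logarithm of a nonzero element of
$\mathbb Q(\ii)$ can be computed to additive error $2^{-b}$ in time polynomial
in $b$ and the length of that element, using a real logarithm and an arctangent
(see \citealp{Bre76}).

\begin{theorem}
For rational inputs, \multnormtv{} can be solved deterministically with a number
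of bit operations polynomial in $1/\epsilon$ and the input length.
\end{theorem}

\begin{proof}
The two supports are the affine spaces $\vct\mu_k+\mathrm{Range}(\Sigma_k)$. If
they differ, their intersection is null for one of the Gaussians, and $D=1$.
Otherwise, keep only the coordinates that index a maximal linearly independent
set of rows of $\Sigma_1$. This projection maps the common support bijectively
onto the space of those coordinates. We may thus assume that $\Sigma_1$ and
$\Sigma_2$ are positive definite.

\emph{A formula for $H$.} Put $\vct m=\vct\mu_1-\vct\mu_2$ and
$V=V(t)=\frac{1-\ii t}2\Sigma_1+\frac{1+\ii t}2\Sigma_2$. Then
$\re(\vct x^*V\vct x)>0$ for every complex $\vct x\ne\vct0$, so each leading
$j\times j$ block $V_j$ is invertible. We have $H(t)=e^{W(t)}$, where
\[
  W(t)=\frac{1-\ii t}4\ln\det\Sigma_1+\frac{1+\ii t}4\ln\det\Sigma_2
  -\frac12\ln\det V-\frac{1+t^2}8\,\vct m^TV^{-1}\vct m
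\]
and $\ln\det V$ is the continuous branch that is real at $t=0$. Indeed, $H$ and
$W$ are both invariant under invertible affine changes of coordinates, and in
the coordinates of Lemma~\ref{lem:product} this is Lemma~\ref{lem:closed}.

To identify the branch, let $\omega_j=\det V_j/\det V_{j-1}$, with $\det V_0=1$.
For $\vct x=V_j^{-1}\vct e_j$, Cramer's rule gives
$\vct x^*V_j\vct x=\overline{x_j}=1/\overline{\omega_j}$, so $\re\omega_j>0$.
Hence $\ln\det V$ is the sum of the principal logarithms of the $\omega_j$.

\emph{A lower bound on $D$.} Let
$\rho=(\det V(0))^2/(\det\Sigma_1\det\Sigma_2)
=\prod_j\frac{(1+\lambda_j)^2}{4\lambda_j}\ge1$ and
$\kappa=\frac18\vct m^TV(0)^{-1}\vct m\ge0$. Then $\beta=\frac14\ln\rho+\kappa$,
which is positive by \eqref{eq:delta}. So $\beta'=\frac14(1-1/\rho)+\kappa$ is a
rational of polynomial length with $0<\beta'\le\beta$. By \eqref{eq:delta}, we
may run Algorithm~\ref{alg} with $\Delta=\beta'/(1+\beta')$.

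\emph{Running time.} There are polynomially many iterations, the nodes and
weights are rationals of polynomial length, and $c$ can be chosen rational. At a
node $t$, we have $\re W(t)\le0$ because $|H(t)|\le1$. Compute a number with
non-positive real part within $\xi/3$ of $W(t)$. This changes the exponential by
at most $\xi/3$. Then apply Proposition~\ref{prop:exp} with error $\xi/3$, which
takes a polynomial number $k$ of squarings. Round real and imaginary parts
toward zero at each step. The iterates stay in the unit disc, where squaring at
most doubles an error, so $k+\log_2(1/\xi)+O(1)$ bits keep the total rounding
error below $\xi/3$.
\end{proof}

\section{Discrete Product Distributions}\label{app:discrete}

For products of $n$ distributions on a set of size $M$, the algorithm of
\citet{FLL24} takes $O(\frac{Mn^2}\epsilon\log M\log\frac n{\epsilon D})$
operations. Theorem~\ref{thm:quad} saves a factor of $n$, at the price of extra
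logarithmic factors.

\begin{theorem}
Given $P=\prod_{j=1}^nP_j$ and $Q=\prod_{j=1}^nQ_j$ on $\{1,\dots,M\}^n$ with
$D=\dtv(P,Q)>0$, one can deterministically approximate $D$ to relative error
$\epsilon$ in $O(\frac{Mn}\epsilon\log^3\frac{Mn}{\epsilon D})$ operations.
\end{theorem}

\begin{proof}
Compute $\Delta=1-B$ exactly. By \eqref{eq:lecam}, $D^2/2\le\Delta\le D$. For
$t\in[0,1/\xi]$ and $s=(1+\ii t)/2$, we have $H(t)=\prod_j\sum_xe^{w_{jx}}$,
where $w_{jx}=s\ln P_j(x)+(1-s)\ln Q_j(x)$ and the sum is over $x$ with
$P_j(x)Q_j(x)>0$. Both logarithms are non-positive, so
$|w_{jx}|\le(1+t)\,|\re w_{jx}|$.

Put $\zeta=\xi/(2Mn)$. Drop the terms with $\re w_{jx}<\ln\zeta$, and compute
each remaining term to error $\zeta$ in $O(\log(1/\zeta))$ operations by
Proposition~\ref{prop:exp}. Each of the $n$ factors has modulus at most $1$ and
is obtained to error $\xi/(2n)$, so the product has error at most
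$(1+\frac\xi{2n})^n-1\le\xi$. Theorem~\ref{thm:quad} now gives the claim.
\end{proof}

\end{document}
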